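# The exact free energy cost of molecular measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** A molecular receptor that follows a fluctuating chemical signal without perturbing it must consume free energy. Das, Rao and Iyengar bounded this cost from below by the steady state mutual information, with a coefficient that can be exponentially small in the diameter of the signal network. We find the exact minimum cost over all receptor architectures, for every finite Markov signal, every level of information and every limit on the receptor's activity. The best coefficient in a linear bound is the modified logarithmic Sobolev constant of the signal. We also remove the assumption that the signal is unperturbed, and bound the information by a weighted sum of dissipation and back-action, again with optimal constants for every signal network.

## I. Introduction

A cell keeps track of its surroundings by holding its receptors in states that are correlated with external ligands. Fluctuations of the ligands continually destroy this correlation, and restoring it takes free energy [1]. We ask how small this expenditure can be when the signal is given and the receptor may be designed at will.

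The usual setting is a bipartite Markov chain of a signal $X$ and a receptor $Y$. The entropy rate $\dot\sigma_y$ of the receptor is at least its learning rate [2,3]. The learning rate, however, can behave very differently from the steady state mutual information $I_{ss}$, which measures what the receptor knows about the signal [4]. A direct relation between cost and information was found by Das, Rao and Iyengar [5]. For a receptor that does not affect the signal, they proved

$$
I_{ss}\le c\,\frac{\dot\sigma_y}{w^{\min}},\qquad c=4\log(2)\,\Delta N^2R^{2\Delta},\qquad R=\frac{d^{\max}w^{\max}}{w^{\min}}. \tag{1}
$$

Here $N$, $\Delta$ and $d^{\max}$ are the size, diameter and largest out-degree of the signal network, and $w^{\min}$, $w^{\max}$ are its extreme nonzero rates. They also proved an additive bound, which gives $c=1$ if some signal state can be reached from all others in one hop. To our knowledge, these are still the best bounds on $I_{ss}$ stated for general signals and arbitrary receptors.

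Sharper results exist for neighbouring problems. Information has been optimized at fixed dissipation in four-state networks [6]. Minimum costs are known for maintaining a prescribed distribution [7], for a prescribed evolution at fixed activity [8], and for a single measurement in finite time [9]. Recently, Tanabe found the minimum cost of storing a fixed message in bits subject to symmetric noise [10], and Chen and Limmer bounded the lag of a driven network using the logarithmic Sobolev constant of that network [11]. These works do not determine the cost of continuously sensing a given signal.

We determine that cost here. We replace the constant in (1) by the optimal one for every signal, and extend the bound, with optimal constants, to receptors that perturb the signal. We then obtain the whole trade-off between information, dissipation, activity and back-action. In the parameters of (1), we lower the exponent $2\Delta$ to at most $\Delta-1$, and to $\lceil\Delta/2\rceil-1$ if every signal transition has a reverse. Finally, we bound the information that the receptor holds about the past and future of the signal.

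## II. The Model

Let $(X_t,Y_t)$ be a stationary, irreducible, continuous-time Markov chain with finitely many states $(\alpha,i)$ and steady state probabilities $P^\alpha_i$. The signal has $N\ge2$ states. Only one component jumps at a time:

- The receptor jumps from $i$ to $j$ at rate $w^\alpha_{ij}$. We assume $w^\alpha_{ji}>0$ whenever $w^\alpha_{ij}>0$, since otherwise the cost is infinite.
- The signal jumps from $\alpha$ to $\beta$ at rate $w_i^{\alpha\beta}$, which may depend on the receptor state.

Write $P^\alpha=\sum_iP^\alpha_i$ and $\pi_\alpha(i)=P^\alpha_i/P^\alpha$. The mean signal rates and fluxes are

$$
w^{\alpha\beta}=\sum_i\pi_\alpha(i)\,w_i^{\alpha\beta},\qquad F^{\alpha\beta}=P^\alpha w^{\alpha\beta}.
$$

The *signal network* $\mathcal N$ consists of the $E$ arcs with $w^{\alpha\beta}>0$, together with these rates. It is held fixed whenever we optimize, and sums over $\alpha\beta$ run over its arcs. Stationarity gives

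$$
\sum_{\alpha\beta}F^{\alpha\beta}(f_\alpha-f_\beta)=0\quad\text{for every function } f, \tag{2}
$$

so $\mathcal N$ determines $P^\alpha$. The distribution of the receptor state at the moment of a jump $\alpha\to\beta$ is $\nu_{\alpha\beta}(i)=\pi_\alpha(i)w_i^{\alpha\beta}/w^{\alpha\beta}$.

For a positive function $f$ on signal states, let

$$
\mathrm{Ent}(f)=\sum_\alpha P^\alpha f_\alpha\log\frac{f_\alpha}{\sum_\beta P^\beta f_\beta}\ \ge 0 .
$$

Logarithms are natural, and $D$ denotes relative entropy. The mutual information, the entropy rate of the receptor, its *activity* and its *back-action* are

$$
I_{ss}=\sum_i\mathrm{Ent}\big(\pi_\cdot(i)\big),\qquad
\dot\sigma_y=\sum_{\alpha,\,i\ne j}P^\alpha_iw^\alpha_{ij}\log\frac{w^\alpha_{ij}}{w^\alpha_{ji}},
$$

$$
A_y=\sum_{\alpha,\,i\ne j}P^\alpha_iw^\alpha_{ij},\qquad
B=\sum_{\alpha\beta}F^{\alpha\beta}D(\nu_{\alpha\beta}\|\pi_\alpha).
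$$

The back-action is the single-step transfer entropy rate from receptor to signal, $I(X_{t+dt};Y_t|X_t)/dt$. It vanishes exactly when $w_i^{\alpha\beta}$ is independent of $i$.

The case $B=0$ is the model of [5], and $\dot\sigma_y$ is then the free energy consumption rate of the measurement in units of $k_BT$. When $B>0$, $\dot\sigma_y$ is the entropy flow to the environment from receptor jumps, and can be negative. Our lower bounds in Sec. III use only the stationary balance equations, so they also hold in the discrete-time formulation of [5]. The optimality statements refer to continuous time.

Our constants depend on $\mathcal N$ alone. For $0<\theta<1$, define

$$
\mathcal E_\theta(f)=\frac1\theta\sum_{\alpha\beta}F^{\alpha\beta}\big(f_\alpha-f_\alpha^{1-\theta}f_\beta^{\theta}\big),\qquad
\mathcal E_0(f)=\sum_{\alpha\beta}F^{\alpha\beta}f_\alpha\log\frac{f_\alpha}{f_\beta},
$$

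and for $0\le\theta<1$ put

$$
\rho_\theta=\inf\left\{\frac{\mathcal E_\theta(f)}{\mathrm{Ent}(f)}:\ f>0\text{ nonconstant}\right\}. \tag{3}
$$

Up to normalization, $\rho_0$ is the modified logarithmic Sobolev constant [12], $\rho_{1/2}$ is the ordinary one [13], and the others are the $p$-logarithmic Sobolev constants [14]. Since $(1-x^\theta)/\theta$ is nonincreasing in $\theta$, so is $\rho_\theta$.

## III. Optimal entropy bound on mutual information

We begin with the optimal form of (1).

**Theorem 1.** *The following hold for every signal network.*

*(a) Every receptor with $B=0$ satisfies*

$$
\rho_0\,I_{ss}\le\dot\sigma_y. \tag{4}
$$

*(b) Every receptor, whatever its back-action, satisfies*

$$
\rho_\theta\,I_{ss}\le\dot\sigma_y+B/\theta\qquad\text{for all }0<\theta<1. \tag{5}
$$

*(c) None of the constants $\rho_\theta$, $0\le\theta<1$, can be increased. This remains true for two-state receptors with activity below any prescribed $A>0$.*

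Part (a) follows on combining the learning rate bound [2,3] with the known link between $\rho_0$ and the decay of information [12,15]. To prove (b) and (c), and later to obtain the exact cost, we first find the cost of prescribed steady state statistics.

A *design* is a family of probability distributions on a common finite set: a strictly positive $\pi_\alpha$ for each node of $\mathcal N$, and a $\nu_{\alpha\beta}$ for each arc. Every receptor has a design. The design fixes $I_{ss}$ and $B$, as well as

$$
\ell=\sum_{\alpha\beta}F^{\alpha\beta}\sum_i\nu_{\alpha\beta}(i)\log\frac{\pi_\alpha(i)}{\pi_\beta(i)},\qquad
J=\frac12\sum_{\alpha,i}|s_i^\alpha|,
$$

where

$$
s^\alpha_i=\sum_\beta\big[F^{\beta\alpha}\nu_{\beta\alpha}(i)-F^{\alpha\beta}\nu_{\alpha\beta}(i)\big].
$$

Here $\ell$ is the learning rate, and $s^\alpha_i$ is the net flow into $(\alpha,i)$ due to signal jumps. By (2), $\sum_is^\alpha_i=0$ for each $\alpha$. Finally, set

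$$
\Gamma(J,A)=J\log\frac{A+J}{A-J}\qquad(J<A),
$$

with $\Gamma=\infty$ for $J\ge A$ and $\Gamma(J,\infty)=0$. This function increases with $J$ and decreases with $A$.

The next two lemmas adapt the minimum dissipation arguments of [7,8] to one component of a bipartite steady state.

**Lemma 1.** *If $A>0$ and $A_y\le A$, then $\dot\sigma_y\ge\ell+\Gamma(J,A)$.*

*Proof:* The claim is trivial for a one-state receptor. Otherwise let $K^\alpha_{ij}=P^\alpha_iw^\alpha_{ij}$. The mean of $\log\pi_{X_t}(Y_t)$ is constant in time, so the contributions of receptor jumps and signal jumps to its derivative cancel:

$$
\sum_{\alpha,\,i\ne j}K^\alpha_{ij}\log\frac{\pi_\alpha(j)}{\pi_\alpha(i)}=\ell .
$$

Therefore

$$
\dot\sigma_y-\ell=\sum_{\alpha,\,i<j}(K^\alpha_{ij}-K^\alpha_{ji})\log\frac{K^\alpha_{ij}}{K^\alpha_{ji}}. \tag{6}
$$

Let $K_+$ be the sum of the larger of the two fluxes in each term, and $K_-$ the sum of the smaller. Then $K_++K_-=A_y$. By the log-sum inequality, (6) is at least

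$$
(K_+-K_-)\log(K_+/K_-)=\Gamma(K_+-K_-,A_y).
$$

The balance equation at $(\alpha,i)$ reads

$$
\sum_j(K^\alpha_{ij}-K^\alpha_{ji})=s^\alpha_i. \tag{7}
$$

Taking absolute values and summing over $\alpha$ and $i$ gives $J\le K_+-K_-$. The monotonicity of $\Gamma$ completes the proof. ∎

**Lemma 2.** *Given a design, a finite $A>J$ and $\varepsilon>0$, there is a receptor with that design such that $A_y\le A$ and $\dot\sigma_y\le\ell+\Gamma(J,A)+\varepsilon$.*

*Proof:* Put $P^\alpha_i=P^\alpha\pi_\alpha(i)$ and $w_i^{\alpha\beta}=w^{\alpha\beta}\nu_{\alpha\beta}(i)/\pi_\alpha(i)$. These signal rates have the required means.

Suppose first that $J>0$. Let $J^\alpha=\sum_i(s^\alpha_i)_+=\sum_i(s^\alpha_i)_-$, where $(\cdot)_\pm$ are the positive and negative parts. Define

$$
q^\alpha_{ij}=\frac{(s^\alpha_i)_+\,(s^\alpha_j)_-}{J^\alpha},
$$

with $q^\alpha_{ij}=0$ if $J^\alpha=0$. Then $\sum_j(q^\alpha_{ij}-q^\alpha_{ji})=s^\alpha_i$ and $\sum_{\alpha,i,j}q^\alpha_{ij}=J$. At most one of $q^\alpha_{ij}$ and $q^\alpha_{ji}$ is nonzero.

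For $J<A'<A$ and $\eta>0$, choose the receptor rates $w^\alpha_{ij}=K^\alpha_{ij}/P^\alpha_i$ with

$$
K^\alpha_{ij}=\frac{A'+J}{2J}\,q^\alpha_{ij}+\frac{A'-J}{2J}\,q^\alpha_{ji}+\eta\qquad(i\ne j). \tag{8}
$$

The joint chain is irreducible and satisfies (7), so its steady state is $P^\alpha_i$. Its activity is $A'+O(\eta)$, which is below $A$ for small $\eta$. On a pair with $q^\alpha_{ij}>0$, the net flux is $q^\alpha_{ij}$ and the flux ratio is at most $(A'+J)/(A'-J)$. Hence (6) is at most $\Gamma(J,A')$. Now take $A'$ close to $A$.

If $J=0$, take $K^\alpha_{ij}=\eta$. Then (7) holds and (6) vanishes. ∎

*Proof of Theorem 1:* (a) If $B=0$, then $\nu_{\alpha\beta}=\pi_\alpha$. Lemma 1 and (3) give

$$
\dot\sigma_y\ge\ell=\sum_i\mathcal E_0\big(\pi_\cdot(i)\big)\ge\rho_0I_{ss}.
$$

(b) Let $Z_{\alpha\beta}=\sum_i\pi_\alpha(i)^{1-\theta}\pi_\beta(i)^\theta$, and let $\nu^*_{\alpha\beta}=\pi_\alpha^{1-\theta}\pi_\beta^\theta/Z_{\alpha\beta}$. Then

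$$
\begin{aligned}
\theta\ell+B&=\sum_{\alpha\beta}F^{\alpha\beta}\sum_i\nu_{\alpha\beta}(i)\log\frac{\nu_{\alpha\beta}(i)}{\pi_\alpha(i)^{1-\theta}\pi_\beta(i)^\theta}\\
&=\sum_{\alpha\beta}F^{\alpha\beta}\big[D(\nu_{\alpha\beta}\|\nu^*_{\alpha\beta})-\log Z_{\alpha\beta}\big]\\
&\ge\sum_{\alpha\beta}F^{\alpha\beta}(1-Z_{\alpha\beta})
=\theta\sum_i\mathcal E_\theta\big(\pi_\cdot(i)\big).
\end{aligned} \tag{9}
$$

The last expression is at least $\theta\rho_\theta I_{ss}$. Since $\dot\sigma_y\ge\ell$, (5) follows.

(c) We use a receptor state that is informative but rarely occupied, a device familiar from strong data processing inequalities [16]. Fix a nonconstant $f>0$. For small $\epsilon>0$, consider the design

$$
\pi_\alpha(1)=\epsilon f_\alpha,\qquad\pi_\alpha(0)=1-\epsilon f_\alpha,\qquad\nu_{\alpha\beta}=\nu^*_{\alpha\beta}. \tag{10}
$$

For $\theta=0$ this design has $B=0$, and the term $B/\theta$ is omitted below.

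We have $\mathcal E_\theta(\epsilon f)=\epsilon\mathcal E_\theta(f)$. Also $\mathcal E_\theta(1-\epsilon f)=O(\epsilon^2)$, because the first order term vanishes by (2). Since $1-Z_{\alpha\beta}=O(\epsilon)$, the inequality in (9) loses only $O(\epsilon^2)$. Thus

$$
\ell+B/\theta=\epsilon\,\mathcal E_\theta(f)+O(\epsilon^2).
$$

Next, $s^\alpha_0=-s^\alpha_1=O(\epsilon)$. Hence $J=O(\epsilon)$, and $\Gamma(J,A)=O(\epsilon^2)$ for fixed $A$. Lemma 2 with $\varepsilon=\epsilon^2$ gives a two-state receptor with $A_y\le A$ and

$$
\dot\sigma_y+B/\theta\le\epsilon\,\mathcal E_\theta(f)+O(\epsilon^2),\qquad I_{ss}\ge\epsilon\,\mathrm{Ent}(f). \tag{11}
$$

Let $\epsilon\to0$, and then take the infimum over $f$. ∎

It was concluded in [5] that a receptor which holds information at zero entropy rate must perturb the signal. Theorem 1 gives the size of that perturbation.

**Corollary 1.** *If $\dot\sigma_y=0$, then $B\ge\frac12\rho_{1/2}I_{ss}$. If $F^{\alpha\beta}=F^{\beta\alpha}$ for all arcs, this constant is optimal even among joint systems in detailed balance.*

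*Proof:* Set $\theta=1/2$ in (5). For this $\theta$, the design (10) has $\nu_{\alpha\beta}=\nu_{\beta\alpha}$. With symmetric $F$, the signal jumps then balance pairwise, and $J=\ell=0$. The receptor of Lemma 2 has $K^\alpha_{ij}=\eta$, so the joint system is in detailed balance and $\dot\sigma_y=0$. Optimality follows from (11). ∎

The receptors in (10) carry little information. To treat any level of information, define the minimum cost

$$
\Sigma(I,A,b)=\inf\{\dot\sigma_y:\ I_{ss}\ge I,\ A_y\le A,\ B\le b\}
$$

for $0<A\le\infty$ and $b\ge0$. The infimum runs over receptors of every size and topology, and $\inf\emptyset=\infty$.

**Theorem 2.** *For every signal network,*

$$
\Sigma(I,A,b)=\inf\{\ell+\Gamma(J,A):\ \text{designs with }I_{ss}\ge I,\ B\le b\}. \tag{12}
$$

*It suffices to use designs with at most $N+E+3$ receptor states. For $b=0$, at most $N+2$ states suffice, and the quantity to be minimized is*

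$$
\sum_{\alpha\beta}F^{\alpha\beta}D(\pi_\alpha\|\pi_\beta)+\Gamma\Big(\tfrac12\sum_{\alpha,i}\Big|\sum_\beta F^{\beta\alpha}\big[\pi_\beta(i)-\pi_\alpha(i)\big]\Big|,\ A\Big).
$$

*Proof:* Lemma 1 gives "$\ge$" in (12), and Lemma 2 gives "$\le$". For $A=\infty$, apply Lemma 2 with arbitrarily large finite activity.

To bound the number of states we use a support reduction, as in [17]. Take any design. For each $i$, multiply all the numbers $\pi_\alpha(i)$ and $\nu_{\alpha\beta}(i)$ by a common factor $c_i\ge0$, and delete the state if $c_i=0$. Each of $I_{ss}$, $B$, $J$ and $\ell$ is linear in the vector $(c_i)$.

Require that the $N+E$ distributions stay normalized and that $I_{ss}$, $B$ and $J$ keep their values. These $N+E+3$ linear equations define a compact polytope containing $(1,\dots,1)$. The linear function $\ell$ is minimized at a vertex, and a vertex has at most $N+E+3$ nonzero coordinates.

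If $B=0$, the rescaling preserves $\nu_{\alpha\beta}=\pi_\alpha$. The $E+1$ equations for the $\nu_{\alpha\beta}$ and for $B$ are then redundant, leaving $N+2$. ∎

Thus a problem over receptors of unbounded size reduces to one of fixed finite dimension, and (8) supplies rates that approach the optimum. For an unperturbed signal, the two ends of the cost curve have simple forms. Let $H$ be the Shannon entropy of $X_t$, and let $a=\sum_{\alpha\beta}F^{\alpha\beta}$ be its mean jump rate.

**Corollary 2.**

*(a) For every $A>0$, $\ \Sigma(I,A,0)/I\to\rho_0$ as $I\to0$.*

*(b) For every $A>a$, $\ \Sigma(H-\delta,A,0)/\log(1/\delta)\to a$ as $\delta\to0$.*

*Proof:* For (a), combine (4) with (11), taking $\epsilon=I/\mathrm{Ent}(f)$.

For (b), let $P^{\min}=\min_\alpha P^\alpha$ and suppose $H(X_t|Y_t)\le\delta<P^{\min}$. Guess the most probable signal state given $Y_t$. For any distribution $p$, we have $1-\max p\le-\log\max p\le H(p)$, so this guess is wrong with probability at most $\delta$.

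The set of receptor states on which the guess is $\alpha$ therefore has mass at least $1-\delta/P^{\min}$ under $\pi_\alpha$. It has mass at most $\delta/P^{\min}$ under $\pi_\beta$ for $\beta\neq\alpha$. Data processing gives

$$
D(\pi_\alpha\|\pi_\beta)\ge(1-\delta/P^{\min})\log(P^{\min}/\delta)-\log2 ,
$$

which proves the lower bound.

For the upper bound, take $N$ receptor states and $\pi_\alpha(i)=(1-\eta)\mathbf 1_{i=\alpha}+\eta/N$, with $\eta=\delta/\log^2(1/\delta)$. Fano's inequality gives $H(X_t|Y_t)\le\delta$ for small $\delta$, and $\ell\le a\log(N/\eta)$. Every design has $J\le a$, so $\Gamma(J,A)$ stays bounded. ∎

We close this section with explicit estimates of the constants. Let $l^{\alpha\gamma}$ be the directed distance from $\alpha$ to $\gamma$ in $\mathcal N$, and define the *meeting radius*

$$
m=\max_{\alpha,\beta}\ \min_\gamma\ \max\{l^{\alpha\gamma},l^{\beta\gamma}\}.
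$$

Always $1\le m\le\Delta$. If every arc has a reverse, then $m=\lceil\Delta/2\rceil$.

**Theorem 3.** *For every signal network,*

$$
\frac{w^{\min}}{\rho_0}\le\frac{w^{\min}}{\rho_{1/2}}\le c':=2m(N-1)\big(2+\log N+\Delta\log R\big)R^{\,m-1}. \tag{13}
$$

*The constant $c'$ is always smaller than $c$ in (1), and for no $m\ge2$ can the power $m-1$ of $w^{\max}/w^{\min}$ be lowered. Moreover,*

$$
\rho_0\ge\sum_\gamma\min_{\alpha\ne\gamma}w^{\alpha\gamma}. \tag{14}
$$

*Proof:* As noted in [5], balance at $\beta$ gives $P^\alpha\le RP^\beta$ for each arc $(\alpha,\beta)$, and hence $1/P^{\min}\le NR^\Delta$. It also follows that each arc on a path of length at most $m$ starting at $\alpha$ has flux at least $P^\alpha w^{\min}R^{1-m}$.

For $g>0$, (2) gives

$$
G:=\mathcal E_{1/2}(g^2)=\sum_{\alpha\beta}F^{\alpha\beta}(g_\alpha-g_\beta)^2 .
$$

We now use the path method [18]. Join any two states $\alpha$ and $\beta$ to a common state by shortest paths of length at most $m$. The Cauchy–Schwarz inequality along these paths gives

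$$
(g_\alpha-g_\beta)^2\le\frac{2mR^{m-1}G}{w^{\min}}\Big(\frac1{P^\alpha}+\frac1{P^\beta}\Big).
$$

Multiplying by $P^\alpha P^\beta$ and summing over unordered pairs, we find

$$
\mathrm{Var}(g)\le2m(N-1)R^{m-1}G/w^{\min}.
$$

Theorem A.1 of [13] states that

$$
\mathrm{Ent}(g^2)\le\frac{\log(1/P^{\min}-1)}{1-2P^{\min}}\,\mathrm{Var}(g),
$$

with the coefficient read as $2$ when $P^{\min}=1/2$. Writing $v=1/P^{\min}-1$, this coefficient equals $\log v+2\log v/(v-1)$, which is at most $2+\log(1/P^{\min})$. This proves (13).

To compare with (1), note that

$$
(N-1)(2+\log N+\Delta\log R)\le N^2(1+\Delta\log R)\le N^2R^\Delta .
$$

Hence $c'\le2\Delta N^2R^{2\Delta-1}<c$.

For the exponent, place $2m$ states on a line with arcs in both directions. Within each half, give rate $r>1$ to the arcs that point towards the nearer end. Give all other arcs rate $1$. The two halves have equal probability, and each central arc has flux at most $r^{1-m}$. Let $f=1$ on one half and $f=2$ on the other. Then $\mathrm{Ent}(f)$ is a positive number independent of $r$, while $\mathcal E_0(f)\le r^{1-m}\log2$. Thus $w^{\min}/\rho_0$ grows at least as $r^{m-1}$.

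For (14), let $\kappa(p,q)=p\log(p/q)-p+q\ge0$. By (2), $\mathcal E_0(f)=\sum_{\alpha\gamma}P^\alpha w^{\alpha\gamma}\kappa(f_\alpha,f_\gamma)$. With $\bar f=\sum_\alpha P^\alpha f_\alpha$, for each $\gamma$ we have

$$
\sum_{\alpha\neq\gamma} P^\alpha\kappa(f_\alpha,f_\gamma)=\mathrm{Ent}(f)+\kappa(\bar f,f_\gamma)\ge\mathrm{Ent}(f).
$$

Multiply by $\min_{\alpha\ne\gamma}w^{\alpha\gamma}$ and sum over $\gamma$. ∎

Equation (14) contains the one-hop bound of [5]. On fully connected networks it improves that bound by a factor of at least $N$.

## IV. Information transmission at finite entropy rate

In this section $B=0$. It was shown in [5] that if $\dot\sigma_y=0$, then $Y_t$ is independent of the signal at any finite set of epochs $\mathcal T$. We give a quantitative version. Let

$$
I(\tau)=\sup_{\mathcal T\subset[t-\tau,\infty)}I(X_{\mathcal T};Y_t).
$$

This is the information that $Y_t$ holds about the whole signal trajectory from time $t-\tau$ onwards. Positive $\tau$ includes memory of the past, and negative $\tau$ describes prediction.

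**Theorem 4.** *For every signal network and every receptor with $B=0$,*

$$
I(\tau)\le\dot\sigma_y\times\begin{cases}\tau+1/\rho_0,&\tau\ge0,\\[2pt] e^{-\rho_0|\tau|}/\rho_0,&\tau<0.\end{cases} \tag{15}
$$

*The bound is asymptotically attained at every $\tau$. For the fully connected signal with equal rates and fixed jump rate $a$, the supremum over receptors of the ratio of the two sides tends to $1$ as $N\to\infty$.*

The estimate $I(\tau)-I_{ss}\le\tau\dot\sigma_y$ is due to Bo, Del Giudice and Celani [19], and we include a short derivation. Theorem 4 adds the control of the full information and the proof of sharpness.

*Proof:* Let $\tau<0$. By the Markov property, $I(\tau)=I(X_{t+|\tau|};Y_t)$. For each $i$ and $u\ge0$, the function $f_\alpha(u)=\mathbb P(Y_t=i|X_{t+u}=\alpha)$ obeys

$$
P^\beta\,\partial_uf_\beta=\sum_\alpha F^{\alpha\beta}(f_\alpha-f_\beta).
$$

Together with (2), this gives $\partial_u\mathrm{Ent}(f)=-\mathcal E_0(f)\le-\rho_0\mathrm{Ent}(f)$. Summing over $i$, we get $I(\tau)\le e^{-\rho_0|\tau|}I_{ss}$, and (4) applies.

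Let $\tau\ge0$. Given $X_t$, later signal values are independent of $Y_t$ and of the earlier signal. It is therefore enough to consider epochs $t-\tau=t_0<\dots<t_n=t$. The chain rule and the Markov property of the joint chain give

$$
\begin{aligned}
I(X_{\mathcal T};Y_t)&=I_{ss}+\sum_{k<n}I(X_{t_k};Y_t|X_{t_{k+1}},\dots,X_{t_n})\\
&\le I_{ss}+\sum_{k<n}I(X_{t_k};Y_{t_{k+1}}|X_{t_{k+1}}).
\end{aligned}
$$

Over a step of length $\epsilon$, the signal goes from $\alpha$ to $\beta\ne\alpha$ with probability $\epsilon F^{\alpha\beta}+O(\epsilon^2)$. If $(\alpha,\beta)$ is an arc, or if $\beta=\alpha$, the final receptor state has conditional law $\pi_\alpha+O(\epsilon)$. The corresponding term of the last sum is thus

$$
\epsilon\sum_{\alpha\beta}F^{\alpha\beta}D(\pi_\alpha\|\pi_\beta)+O(\epsilon^2)=\epsilon\ell+O(\epsilon^2).
$$

Refining $\mathcal T$ can only increase $I(X_{\mathcal T};Y_t)$, so $I(\tau)\le I_{ss}+\tau\ell$. Lemma 1 and (4) now give (15).

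For sharpness, take $w^{\alpha\beta}=a/(N-1)$, so that $\rho_0\ge a$ by (14). Let the receptor hold a word $(y_1,\dots,y_L)$ of signal states, with $L\ge2$ fixed. When the signal is $\alpha\ne y_1$, the receptor *writes*,

$$
(y_1,\dots,y_L)\to(\alpha,y_1,\dots,y_{L-1}),
$$

at rate $a\log N$. Each write has a reverse transition of rate $a/(N\log N)$. A word has at most $N$ reverse transitions, so their total rate is at most $a/\log N$. The joint chain is irreducible, because every transition has a reverse and a fixed word can be written from any starting state.

Consider the balance of flux across the event $y_1=X_t$. Writes enter this event. Reverse transitions leave it, and so do signal jumps, with flux at most $a$. The flux of writes therefore exceeds that of reverse transitions by at most $a$. Consequently

$$
\dot\sigma_y\le a\log(N\log^2N)=(a+o(1))\log N,\qquad\mathbb P(y_1\ne X_t)=O(1/\log N). \tag{16}
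$$

For $\tau<0$, the first letter of $Y_t$ equals $X_{t+|\tau|}$ with probability at least $e^{-a|\tau|}-o(1)$. Fano's inequality gives

$$
I(\tau)\ge\big(e^{-a|\tau|}-o(1)\big)\log N.
$$

For $\tau\ge0$, let $n$ be the number of signal jumps in $[t-\tau,t]$, a Poisson variable of mean $a\tau$. Let $V$ list the last $k=\min\{L,n+1\}$ signal states occupied in this interval, most recent first. Then $H(V|k)\ge\langle k\rangle\log(N-1)$.

With probability $1-o(1)$, the first letter matches the signal at time $t-\tau$, no reverse transition occurs in the interval, and each signal jump is written before the next jump and before $t$. In that event, $V$ consists of the first $k$ letters of $Y_t$. Fano's inequality gives

$$
I(\tau)\ge I(V;Y_t|k)\ge\big(\langle k\rangle-o(1)\big)\log N.
$$

Divide by the bound on $\dot\sigma_y$ in (16) and let $N\to\infty$. Then let $L\to\infty$, so that $\langle k\rangle\to1+a\tau$. The resulting lower bounds on $\sup I(\tau)/\dot\sigma_y$ are $e^{-a|\tau|}/a$ and $\tau+1/a$. Since $\rho_0\ge a$, these are at least the coefficients in (15). ∎

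## V. An exactly solvable example

Consider the signal studied numerically in [5]: one ligand that appears and disappears at the same rate $w$. We solve (12) for $b=0$ and $0<I<\log2$.

Write $\pi_\pm(i)=P_i(1\pm x_i)$, and let $\langle\cdot\rangle$ denote the average with weights $P_i$. Normalization requires $\langle x\rangle=0$. Then

$$
I_{ss}=\langle\phi(x)\rangle,\qquad\ell=2w\langle x\operatorname{artanh}x\rangle,\qquad J=wu,\qquad u=\langle|x|\rangle,
$$

where $\phi(x)=x\operatorname{artanh}x+\frac12\log(1-x^2)$.

We may assume $I_{ss}=I$, because mixing in a state with $x=0$ reduces $I_{ss}$, $\ell$ and $J$ by a common factor. Define $x_0>0$ by $\phi(x_0)=I$. Since $\phi$ is even and convex, with $\phi(0)=0$ and $\phi(1)=\log 2$, we have $I/\log2<u\le x_0$.

For $x>0$, put $\psi(x)=\phi(x)/x$ and $z=-\log(1-x^2)$. Then $\psi'=z/(2x^2)>0$, so we can define $h$ by $h(\psi(x))=\operatorname{artanh}x$. It satisfies $h(0)=0$ and

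$$
h'(\psi(x))=2(e^z-1)/z .
$$

This derivative increases with $x$, so $h$ is strictly convex. Jensen's inequality with weights $P_i|x_i|/u$ gives $\ell\ge2wu\,h(I/u)$.

Equality holds when the $x_i$ take only the values $0$ and $\pm x$, where $\psi(x)=I/u$ and each of $\pm x$ has weight $u/(2x)$. These weights are admissible because $x\ge x_0\ge u$. Therefore

$$
\Sigma(I,A,0)=\min_{I/\log2<u\le x_0}\big[\,2wu\,h(I/u)+\Gamma(wu,A)\,\big]. \tag{17}
$$

In particular, information $I$ can be maintained if and only if $A>wI/\log2$.

Both terms of (17) are convex in $u$, and the first is decreasing. With unlimited activity, the minimum is at $u=x_0$:

$$
\Sigma(I,\infty,0)=2w\,x_0\operatorname{artanh}x_0 .
$$

This limiting curve is the nonlinear logarithmic Sobolev function of a bit [20], which also appears in the storage problem of [10].

At finite activity, convexity shows that the two-state design $u=x_0$ is optimal exactly when $y=wx_0/A<1$ and

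$$
\operatorname{artanh}y+\frac{y}{1-y^2}\le\psi(x_0)\,h'(\psi(x_0))-\operatorname{artanh}x_0 .
$$

As $x_0\to0$, the left side behaves as $2wx_0/A$ and the right side as $x_0^3/3$. The condition thus fails at low information for every finite $A$. The optimal design then has a third state that carries no information. In this regime it is cheaper to measure more accurately for a fraction of the time than to measure weakly all the time.

Finally, Corollary 2(a) and $\phi(x)\sim x^2/2$ give $\rho_0=4w$. The optimal constant in (1) is therefore $1/4$, compared with $16\log2$ from the general bound of [5] and $1$ from its one-hop bound.

For $n$ independent ligands the optimal constant is still $1/4$, since $\rho_0$ of a product of independent chains is the smallest $\rho_0$ of its factors [12]. The constant in (1) for this signal is $4^{n+1}n^{2n+1}\log2$.

## VI. Summary of Theorems and Corollaries

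**Theorem 1.** Without back-action, $\rho_0I_{ss}\le\dot\sigma_y$. In general, $\rho_\theta I_{ss}\le\dot\sigma_y+B/\theta$. Each constant is optimal for each signal network.

**Corollary 1.** Information at zero entropy rate requires a back-action of at least $\frac12\rho_{1/2}I_{ss}$.

**Theorem 2.** The minimum cost at given information, activity and back-action is (12). Without back-action, $N+2$ receptor states suffice to approach it.

**Corollary 2.** Without back-action, the cost is asymptotically $\rho_0I$ at low information. For $A>a$, it is asymptotically $a\log[1/(H-I)]$ near complete information.

**Theorem 3.** The exponent $2\Delta$ in (1) can be replaced by $m-1$, up to a logarithmic factor, and by nothing smaller.

**Theorem 4.** The information about the signal from time $t-\tau$ onwards obeys (15), which is asymptotically attained at every $\tau$.

## VII. Discussion

The rate $\rho_0$ is the slowest relative rate at which the signal can lose information about its own state. Theorem 1 shows that it is also the lowest price, in $k_BT$ per unit time and per nat, at which a non-perturbing receptor can hold that information. Theorem 2 shows that large receptor networks bring no further saving, since $N+2$ states already approach the minimum at any level of information.

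Equation (5) covers both driven receptors and equilibrium receptors, which lie outside the assumptions of [5]. The former can hold information by dissipating, and the latter hold it by perturbing the signal. The modified logarithmic Sobolev constant gives the optimal bound in the first case, and the ordinary one gives it in the second.

Our optimality statements allow the receptor rates to be chosen freely in each signal state, and they limit the mean jump rate rather than individual rate constants. If the receptor must obey mass-action kinetics, or senses only part of the signal state, the lower bounds still hold but may not be attainable. Also, the coefficient in Theorem 4 is shown to be sharp only for a family of signals. Its best value for an individual signal at $\tau\ne0$ is not determined here.
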